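# Sharp decay laws for islets of stability of every period in the standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to Chirikov, the islets of stability of the standard map persist over parameter intervals of length of order $K^{-1}$ and have area of order $K^{-2}$. Nieto, Capeáns and Sanjuán measured both exponents for two families of islets and found a third law, $K^{-3}$, for the volume. We prove a finer law that covers all periods: every islet has area at most $C\varepsilon^2$, where $\varepsilon=1/(K+K^2|\sin K|)$. The bound is attained by the classical families and by two families of periods 3 and 6, whose length, area and volume are of order $\varepsilon$, $\varepsilon^2$ and $\varepsilon^3$. Away from multiples of $\pi$ the exponents thus become $-2$, $-4$ and $-6$. The new parameter windows are so numerous that their total length is comparable with that of the classical ones. We also locate the parameters at which the bound can be nearly attained, and show that for most $K$ no islet of any period has area above $K^{-5+o(1)}$.

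## 1 Introduction

The standard map $f$ is the area-preserving map of the torus $(\mathbb R/2\pi\mathbb Z)^2$ defined by

$$\theta_{n+1}=\theta_n+p_{n+1},\qquad p_{n+1}=p_n+K\sin\theta_n, \tag{1}$$

with $K>0$. It models a periodically kicked rotor. For large $K$ its phase portrait looks uniformly chaotic, yet small stable regions, or islets, keep reappearing.

Chirikov [1] predicted that the length $\Delta K$ of the parameter window of an islet decays like $K^{-1}$, and its area $A$ like $K^{-2}$. Contopoulos *et al.* [2] studied these laws numerically. Nieto, Capeáns and Sanjuán [3] recovered both exponents to within $0.6\%$ for islets of period 4 (type I) and period 2 (type II). They also found that the volume $V$ in $(\theta,p,K)$ space decays like $K^{-3}$. These islets occur near multiples of $\pi$, and Miguel, Simó and Vieiro [4] had shown that the rescaled dynamics there converges to quadratic Hénon maps.

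Those works concern particular periodic orbits, and there are many others. Duarte [5] proved that islets are abundant for large $K$, and Giorgilli and Lazutkin [6] proposed a symbolic classification of them. De Simoi [7] treated the orbits that visit the critical strips $\cos\theta\approx0$ once per period. For that class he proved Carleson's conjecture that the parameters with islets have density zero. The recent proofs of positive metric entropy [8, 9] address a different quantity, the area where the Lyapunov exponent is small, which is $O(1/\log K)$ by [9]. None of these results determines the size of the largest islet at a given $K$.

In this paper we bound that size sharply, with no restriction on the period. Put

$$T=1+K|\sin K|,\qquad \varepsilon=\frac1{KT}.$$

Theorem 1 states that every islet has area $O(\varepsilon^2)$. Theorem 2 shows that this order is reached, by types I and II and by a type III that recurs throughout the intervals between multiples of $\pi$. Theorem 3 restricts the parameters at which any islet can come close to the bound. The three laws of [3] follow as the case in which $T$ is bounded.

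Section 2 describes the structure of an arbitrary islet and constructs the three types. Section 3 derives the decay laws, and Section 4 discusses what remains open.

## 2 Islets of stability

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when also $Y\lesssim X$. Constants are absolute unless stated otherwise, and $K$ is large. The sign $\equiv$ means equality modulo $2\pi$.

An *islet* is an open connected subset $D$ of the torus such that $f^q(D)=D$ for some $q\ge1$ and the components of its lift to the plane are bounded. The interior of any contractible Jordan curve invariant under an iterate of $f$ is an islet. As in [3], the area $|D|$ is that of one islet, not of the chain of its images.

In the plane, Eq. (1) is equivalent to

$$\theta_{n+1}+\theta_{n-1}=g(\theta_n),\qquad g(x)=2x+K\sin x. \tag{2}$$

Each pair $(\theta_n,\theta_{n+1})$ is an area-preserving system of coordinates. Equation (2) is invariant under $n\mapsto-n$ and under $\theta\mapsto-\theta$.

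### 2.1 The widths of an islet

Fix a component $\tilde D$ of the lift of $D$ and a reference orbit $(x_n)$ starting in it. For any orbit $(\theta_n)$ starting in $\tilde D$, put

$$u_n=K(\theta_n-x_n),\qquad t_n=g'(x_n)=2+K\cos x_n,\qquad \sigma_n=\sin x_n .$$

The values of $u_n$ fill an interval containing $0$. Let $L_n$ be its length. The sequence $(L_n)$ is periodic, and we put $L=\max L_n$. Then

$$K^2|D|\le L_nL_{n+1}\qquad\text{for all }n. \tag{3}$$

We use repeatedly the following consequence of the equivalence of norms in finite dimension.

> **(P)** If a polynomial of degree at most 4 is bounded by $E$ on an interval of length $l$ containing $0$, then its coefficient of degree $k$ is $O(E/l^k)$.

**Lemma 1.** *We have $L\lesssim1$. For every $n$,*

$$u_{n+1}+u_{n-1}=t_nu_n-\tfrac12\sigma_nu_n^2+O(L/T),\qquad |t_n|L_n\lesssim L. \tag{4}$$

*Proof.* We first show that each $\theta_n$ oscillates by at most $4\pi$ on $\tilde D$. Call a compact path in $\tilde D$ *$n$-wide* if along it $\theta_n$ oscillates by at least $4\pi$ and $\theta_{n-1}$ by at most $8\pi$.

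Suppose that $\theta_0$ changes by more than $4\pi$ along some path. Stop the path when $\theta_0$ or $\theta_{-1}$ has first moved by $4\pi$. After reversing time if necessary, we have a $0$-wide path.

An $n$-wide path has a subpath on which $\theta_n$ stays in, and crosses, an interval of length $\pi/3$ where the sine runs between $1/2$ and $1$. By (2), $\theta_{n+1}$ oscillates there by at least $K/2-2\pi/3-8\pi\ge4\pi$, so the subpath is $(n+1)$-wide. The same holds with the sine between $-1/2$ and $-1$.

Nested subpaths therefore give two orbits in $\tilde D$ with $\sin\theta_n\ge1/2$ and $\sin\theta_n'\le-1/2$ for all $n\ge0$. The second difference of $\theta_n-\theta'_n$ is at least $K$. This contradicts the boundedness of $(L_n)$.

Thus $l=L/K\le4\pi$. At a time where $L_n=L$, Eq. (2) shows that $K\sin\theta_n$ oscillates by at most $4l$. On an interval of length $l\le4\pi$ the sine oscillates by $\gtrsim l^2$. Hence $L=Kl\lesssim1$.

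The first part of (4) is Taylor's formula, whose remainder is at most $|u_n|^3/(6K)\lesssim L/T$. The second part follows from (P). ∎

**Lemma 2.** *There is a constant $C_0$ such that, along every orbit,*

$$T\le C_0\left(1+t_n^2+|t_{n-1}|+|t_{n+1}|\right).$$

*Proof.* Write $x_j=\pi/2+\zeta_j$ modulo $\pi$, with $|\zeta_j|\le\pi/2$. Then $K|\zeta_j|\le\frac\pi2(|t_j|+2)$. Modulo $\pi$, Eq. (2) reads $\pm K\cos\zeta_n=\zeta_{n+1}+\zeta_{n-1}-2\zeta_n$. Therefore

$$|\sin K|\le\operatorname{dist}(K,\pi\mathbb Z)\le\tfrac12K\zeta_n^2+|\zeta_{n+1}|+|\zeta_{n-1}|+2|\zeta_n| .$$

Multiplying by $K$ gives the claim. ∎

Call the time $n$ *critical* if $t_n^2\le T/(4C_0)$, and *expanding* if $|t_n|\ge T/(4C_0)$. For large $T$ the two properties exclude each other, and by Lemma 2 every critical time has an expanding neighbor. At a critical time $|\sigma_n|\ge1/2$. At an expanding time $L_n\lesssim L/T$, by (4).

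The next proposition is the main step. It shows that a large islet is governed by two coupled folds, whatever its period.

**Proposition 3.** *There are constants $T_0$ and $B$ with the following property. Let $T\ge T_0$, and let $D$ be an islet of area $\mu\varepsilon^2$. After shifting and possibly reversing time, $L_0=L$, the time $-1$ is expanding, and*

$$\mu\lesssim TL^2. \tag{5}$$

*If $L\ge B/T$, then one of the following cases occurs.*

*(a) We have $|t_0|\asymp|t_1|\asymp1$, $\ t_0t_1=1+O(1/T)$ and $\sigma_0t_1+\sigma_1t_0^2=O(1/(TL))$. In this case we put $\tau=1$.*

*(b) We have $\tau:=|t_1|\gtrsim\sqrt T$ and $|t_0|+|t_2|\lesssim1/\tau$.*

*In both cases*

$$L^2\lesssim\frac1{\tau T},\qquad \mu\lesssim\frac1\tau,\qquad |t_{-2}|\lesssim\frac1{\tau\mu}. \tag{6}$$

*Proof.* Shift time so that $L_0=L$. By (4), $|t_0|\lesssim1$, so the time $0$ is critical. We may assume that its expanding neighbor is $-1$. Then (3) gives $\mu\le T^2L_{-1}L_0\lesssim TL^2$.

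Now let $L\ge B/T$. The implied constants below do not depend on $B$, which is chosen large at the end.

*Step 1: reduction to two equations.* We find a critical time $m\in\{1,2\}$ and numbers $P,Q,\gamma$ such that $u=u_0$ and $v=u_m$ satisfy, throughout $\tilde D$,

$$Pu-\tfrac12\sigma_0u^2-\gamma v=O(L/T),\qquad Qv-\tfrac12\sigma_mv^2-\gamma u=O(L/T). \tag{7}$$

If the time $1$ is critical, then the time $2$ is expanding, because the time $0$ is not. Equation (4) gives (7) with $m=1$, $\gamma=1$, $P=t_0$ and $Q=t_1$.

Otherwise put $m=2$ and $\gamma=1/t_1=O(T^{-1/2})$. By (4), $|u_1|\lesssim|\gamma|L$, and so

$$u_1=\gamma(u+v)+O(|\gamma|^3L^2+L/T)=\gamma(u+v)+O(L/T).$$

Equation (4) at time $0$ now gives the first equation in (7), with $P=t_0-\gamma$. Applying (P) to its quadratic term gives $L^2\lesssim|\gamma|L_2+L/T$. The last term is at most $L^2/B$, so $L^2\lesssim|\gamma|L_2\le|\gamma|L$. Consequently

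$$|t_1|\lesssim\frac1L\le\frac TB,\qquad |t_2|\lesssim\frac L{L_2}\lesssim\frac{|\gamma|}L\lesssim\frac{\sqrt T}B .$$

For large $B$, the time $2$ is critical and the time $1$ is not expanding. Hence the time $3$ is expanding. Equation (4) at time $2$ gives the second equation in (7), with $Q=t_2-\gamma$.

*Step 2: elimination of $v$.* By (P) and the first equation in (7), $|P|+L\lesssim|\gamma|+1/T$. Since $1/T\le L/B$, we obtain $|P|+L\lesssim|\gamma|$. The same equation gives

$$v=\frac{Pu-\frac12\sigma_0u^2}{\gamma}+O\Big(\frac{L}{T|\gamma|}\Big),$$

and this error is $O(L)$. Substitute into the second equation and multiply by $\gamma$. With $R=|\gamma|+|Q|$, the result is

$$(PQ-\gamma^2)u-\frac12\Big(\sigma_0Q+\frac{\sigma_mP^2}\gamma\Big)u^2+\frac{\sigma_0\sigma_mP}{2\gamma}u^3-\frac{\sigma_0^2\sigma_m}{8\gamma}u^4=O\Big(\frac{RL}T\Big).$$

This holds for all $u$ in an interval of length $L$ containing $0$. By (P),

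$$|PQ-\gamma^2|\lesssim\frac RT,\qquad \Big|\sigma_0Q+\frac{\sigma_mP^2}\gamma\Big|\lesssim\frac R{TL},\qquad \Big|\frac P\gamma\Big|\lesssim\frac R{TL^2}. \tag{8}$$

The second inequality gives $|Q|\lesssim|\gamma|+R/B$, so $R\lesssim|\gamma|$. The first then gives $|PQ-\gamma^2|\lesssim|\gamma|/T\lesssim\gamma^2/B$. Hence $|P|\asymp|Q|\asymp|\gamma|$, and the third gives $L^2\lesssim|\gamma|/T$.

This proves (a) when $m=1$ and (b) when $m=2$, with $\tau=1/|\gamma|$. The bound on $\mu$ follows from (5). Finally, (3) gives $\mu\le T^2L_{-2}L_{-1}\lesssim TLL_{-2}$. Therefore $|t_{-2}|\lesssim L/L_{-2}\lesssim TL^2/\mu\lesssim1/(\tau\mu)$. ∎

### 2.2 The resonance condition

Case (a) imposes a condition on $K$. For $s=\pm1$ define

$$b_s=\arccos\frac{s-2}K,\qquad a_s=g(b_s)+sb_s,\qquad \Phi_s(K)=g(a_s)-2b_s,$$

so that $g'(b_s)=s$. Expansion in $1/K$ gives

$$b_s=\frac\pi2+\frac{2-s}K+O(K^{-3}),\qquad a_s=K+\frac{(2+s)\pi}2+\frac{2s+\frac12}K+O(K^{-3}).$$

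Also $b_s'=O(K^{-2})$ and $a_s'=1+O(K^{-2})$. It follows that

$$\Phi_s=(1+s)\pi+2K+2\sin K-s\left(K\cos K-\tfrac12\sin K\right)+O(1/K), \tag{9}$$

$$g'(a_s)=sK\sin K+O(1),\qquad \Phi_s'=sK\sin K+O(1). \tag{10}$$

**Lemma 4.** *In case (a) of Proposition 3, $\operatorname{dist}(\Phi_s(K),\pi\mathbb Z)\lesssim1/(\mu K)$ for at least one sign $s$.*

*Proof.* Put $\eta=1/(TL)$. By (5) and (6), $\eta^2+1/T\lesssim1/(\mu T)$. Also $1/T\lesssim\eta\lesssim1$.

Since $t_0$ and $t_1$ are bounded, $\sigma_0$ and $\sigma_1$ equal $\pm1+O(K^{-2})$. By the symmetry $\theta\mapsto-\theta$ we may assume $\sigma_0>0$. Let $s=-\operatorname{sgn}\sigma_1$. The relations in (a) give $t_1=st_0^2+O(\eta)$ and then $t_0^3=s+O(\eta)$. Hence

$$t_0=s+O(\eta),\qquad t_0+t_1=2s+\frac{(t_0-s)^2}{t_0}+O(1/T)=2s+O(\eta^2+1/T).$$

Write $x_0\equiv b_s+d_0/K$ and $-sx_1\equiv b_s+d_1/K$ with $d_j=O(1)$. Then $t_j=s-d_j+O(K^{-2})$, so $d_0=O(\eta)$ and $d_0+d_1=O(\eta^2+1/T)$. Therefore

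$$x_{-1}=g(x_0)-x_1\equiv a_s+\frac{s(d_0+d_1)+O(d_0^2)}K=a_s+O\Big(\frac{\eta^2+1/T}{K}\Big).$$

By (10), $|g'|\lesssim T$ within distance $O(1/K)$ of $a_s$. Thus $g(x_{-1})\equiv g(a_s)+O(1/(\mu K))$.

On the other hand, $g(x_{-1})=x_0+x_{-2}$ is within $O((1+|t_{-2}|)/K)$ of $\pi\mathbb Z$. By (6) this distance is $O(1/(\mu K))$. Since $2b_s=\pi+O(1/K)$, the lemma follows. ∎

### 2.3 Three types of islets

The map $f$ commutes with $(\theta,p)\mapsto(-\theta,-p)$. For each type we use a *return map* of the form $\pm f^j$, whose square is an iterate of $f$. Its fixed point gives the *central orbit*.

**Type III.** Let $K_*$ satisfy $\Phi_s(K_*)\in2\pi\mathbb Z$, with $T(K_*)$ large. Write $a,b$ for $a_s,b_s$ at $K_*$. By (2), the map has the periodic orbit

$$(a,b,b)\quad\text{if }s=-1,\qquad (a,b,-b,-a,-b,b)\quad\text{if }s=+1 .$$

The return map is $-sf^3$. At $K_*$, put $t=g'(a)$, $\lambda=|t|^{-1/2}$ and $\kappa=s\operatorname{sgn}t$. Introduce the parameter $\nu$ and the coordinates $(\alpha,\xi)$ by

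$$K=K_*+\frac{\lambda^2\nu}{K_*},\qquad \theta_{-1}=a+\frac{\lambda^3\alpha}{K_*},\qquad \theta_0=b+\frac{\lambda\xi}{K_*}. \tag{11}$$

By (10), $\lambda^2/K_*\sim\varepsilon$ as $T\to\infty$. So (11) scales parameter lengths by $\varepsilon$ and areas by $\varepsilon^2$, up to factors $1+o(1)$.

**Lemma 5.** *Uniformly for complex $(\alpha,\xi,\nu)$ in bounded sets, the return map is*

$$\alpha'=\alpha+s\,\xi\left(\tfrac12\xi^2-\nu\right)+O(\lambda),\qquad \xi'=\xi+(\operatorname{sgn}t)\,\alpha'+O(\lambda).$$

*It has a fixed point at distance $O(\lambda)$ from the origin, analytic in $\nu$, with trace $2-\kappa\nu+O(\lambda)$.*

*Proof.* Put $U=\lambda^3\alpha$ and $u=\lambda\xi$, and write

$$-s\theta_1\equiv b+v/K_*,\qquad -s\theta_2\equiv a+U'/K_*,\qquad -s\theta_3\equiv b+u'/K_* .$$

Equation (2) at times $0$, $1$ and $2$ becomes

$$U=s(u+v)+G(u),\qquad U'=s(u+v)+G(v),\qquad v+u'=tU'+O(|U'|^2+\lambda^2).$$

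Here $G(u)=\lambda^2\nu-\frac12u^2+O(\lambda^5)$ for $u=O(\lambda)$. This follows from Taylor's formula, using $b=\pi/2+O(1/K_*)$ and $1/K_*\lesssim\lambda^2$.

The first equation gives $u+v=s\lambda^2(\frac12\xi^2-\nu)+O(\lambda^3)$. Subtracting it from the second gives

$$U'-U=\tfrac12(u-v)(u+v)+O(\lambda^5)=s\lambda^3\xi\left(\tfrac12\xi^2-\nu\right)+O(\lambda^4).$$

This is the formula for $\alpha'$. The third equation gives the formula for $\xi'$.

To find the fixed point, set $v=u=\lambda^2w$. Then $U'=U=\lambda^2(2sw+\nu)+O(\lambda^4)$, and the condition $u'=u$ becomes $2sw+\nu=O(\lambda^2)$. The implicit function theorem gives a solution $w=-s\nu/2+O(\lambda^2)$, for which $\alpha$ and $\xi$ are $O(\lambda)$. Cauchy's estimates give the trace. ∎

The limit in Lemma 5 is the conservative cubic Hénon map

$$\xi_{k+1}+\xi_{k-1}=(2-\kappa\nu)\xi_k+\tfrac12\kappa\xi_k^3. \tag{12}$$

This map is known to arise near cubic homoclinic tangencies [10]. Here it arises at fixed period, as $T$ grows.

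**Types I and II.** These rescalings are known [4], and we recall them in the form we need. Let

$$K=m\pi+\frac{\nu}{m\pi},\qquad \theta_n\equiv\iota_n\Big(\frac\pi2+\frac{y_n}{m\pi}\Big),\qquad \iota_n=\pm1 .$$

Lengths are scaled by $1/(m\pi)$ and areas by $1/(m\pi)^2$. Uniformly on bounded complex sets,

$$g\Big(\frac\pi2+\frac y{m\pi}\Big)=(m+1)\pi+\frac{\nu+2y-y^2/2}{m\pi}+O(m^{-3}).$$

For type II, $m$ is even, $\iota_n=(-1)^n$, and the return map is $-f$. The limit of (2) is $y_{n+1}+y_{n-1}=y_n^2/2-2y_n-\nu$. It has the constant solution $y=4-w$ at $\nu=w^2/2-8$. The deviation $z_n$ from this solution satisfies

$$z_{n+1}+z_{n-1}=(2-w)z_n+\tfrac12z_n^2. \tag{13}$$

For type I, $m$ is odd, the signs repeat the pattern $+,+,-,-$, and the return map is $-f^2$. The limit is $(-1)^n(y_{n+1}-y_{n-1})=\nu+2y_n-y_n^2/2$. It has the constant solution $y=2+w$ at $\nu=w^2/2-2$. Writing $y_{2k}=2+w+X_k$ and $y_{2k+1}=2+w-Y_{k+1/2}$, we get

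$$Y_{k+1/2}-Y_{k-1/2}=wX_k+\tfrac12X_k^2,\qquad X_{k+1}-X_k=-wY_{k+1/2}+\tfrac12Y_{k+1/2}^2. \tag{14}$$

For finite $m$ the constant solutions persist as a curve parametrized by $w$, since one can solve for $\nu$. We take the branch $w>0$. The limiting traces are $2-w$ for type II and $2-w^2$ for type I.

## 3 Decay of magnitudes

We begin with the bound that holds for all islets.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $K>0$, every islet of the standard map, of any period, has area*

$$|D|\le C\varepsilon^2=\frac{C}{K^2\,(1+K|\sin K|)^2}.$$

*Proof.* For bounded $K$ the claim is trivial. For large $K$ and $T<T_0$, it follows from (3) and $L\lesssim1$. Let $T\ge T_0$. If $L<B/T$, then (5) gives $\mu\lesssim1/T$. Otherwise (6) gives $\mu\lesssim1$. ∎

We now measure the three types. The *window* of a central orbit is the parameter interval on which its return map has trace in $(-2,2)$, and $\Delta K$ is the length of the window. Let $A(K)$ be the supremum of the areas of the islets containing the fixed point, and let $V$ be the integral of $A$ over the window. Our upper bounds hold for outer measures and upper integrals, and our lower bounds come from intervals, so measurability plays no role.

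**Theorem 2.** *As $K\to\infty$, the windows of types I and II have lengths $\Delta K\sim2/K$ and $\Delta K\sim8/K$, respectively. For both types,*

$$\sup A\asymp K^{-2},\qquad V\asymp K^{-3}.$$

*As $T(K_*)\to\infty$, every root of $\Phi_s(K_*)\in2\pi\mathbb Z$ gives a window of type III, located within $O(\varepsilon)$ of $K_*$, with*

$$\Delta K\sim4\varepsilon,\qquad \sup A\asymp\varepsilon^2,\qquad V\asymp\varepsilon^3 .$$

*In all three cases, $A\gtrsim\varepsilon^2$ on a subinterval of length $\gtrsim\varepsilon$.*

*Proof.* By Section 2.3, the rescaled windows converge to $-2<\nu<0$ for type I, to $-8<\nu<0$ for type II, and to $0<\kappa\nu<4$ for type III. This gives the lengths. On each window $\varepsilon$ is constant up to a bounded factor, and $\varepsilon\asymp1/K$ for types I and II. So Theorem 1 gives the upper bounds on $A$ and $V$.

For the lower bounds we use the following standard form of Moser's twist theorem [11]. Suppose that an analytic area-preserving map has an elliptic fixed point whose multipliers are not roots of unity of order at most 4, and whose first Birkhoff coefficient is nonzero. Then there is a disc around that point such that every area-preserving map sufficiently close to the given one, uniformly on a complex neighborhood, has an invariant Jordan curve surrounding the disc.

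In each limit map we choose the parameter at which the trace is $1$, so that the multipliers are $e^{\pm i\pi/3}$. The Birkhoff coefficient is nonzero exactly when the frequency $\Omega$ of the formal small oscillations varies at second order in the amplitude $r$.

Equations (12) and (13) then have the form $z_{n+1}+z_{n-1}=z_n+\beta z_n^2+\beta'z_n^3$. With $\varphi=n\Omega$, matching harmonics gives

$$z_n=r\cos\varphi+\beta r^2\left(\tfrac12-\tfrac14\cos2\varphi\right)+\cdots,\qquad 2\cos\Omega=1+\tfrac34(\beta^2+\beta')r^2+\cdots .$$

The quantity $\beta^2+\beta'$ equals $\kappa/2$ for (12) and $1/4$ for (13). Both are nonzero.

In (14), with $w=1$, write $X_k=\sum_j\hat X_je^{ijk\Omega}$, and likewise $Y$ at half-integer $k$. The left-hand sides multiply the $j$th harmonic by $2i\sin(j\Omega/2)$. Take $\hat X_1=r$ and $\hat Y_1=-ir(1+\rho)$, with $\rho=O(r^2)$. At second order,

$$\hat X_0=-r^2,\qquad \hat Y_0=r^2,\qquad \hat X_2=\frac{1+i\sqrt3}4r^2,\qquad \hat Y_2=\frac{1-i\sqrt3}4r^2 .$$

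With $S=2\sin(\Omega/2)$, the equations for the first harmonic are, to this order,

$$S(1+\rho)=1+\hat X_0+\hat X_2,\qquad S=1+\rho-\hat Y_0+\hat Y_2 .$$

Their sum gives $S=1-\frac34r^2+\cdots$, so the coefficient is again nonzero.

Moser's theorem therefore applies to the rescaled return maps for all $\nu$ in a fixed interval. The interior of the invariant curve is an islet that contains the fixed point, and its rescaled area is bounded below. Undoing the scaling gives $A\gtrsim\varepsilon^2$ on an interval of length $\gtrsim\varepsilon$. ∎

Let $\mathcal A(K)$ be the supremum of the areas of all islets at the parameter $K$. The next result limits the set where $\mathcal A$ can be large.

**Theorem 3.** *(i) There is an absolute constant $C$ such that, for large $K$, the following holds. If $\mathcal A(K)>\mu\varepsilon^2$ and $\mu\ge CT^{-1/2}$, then $K$ lies within $C\varepsilon/\mu$ of a root of $\Phi_+\in\pi\mathbb Z$ or of $\Phi_-\in\pi\mathbb Z$.*

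*(ii) Let $\delta>0$, and let $J$ be an interval on which $|\sin K|\ge\delta$, with left endpoint $K_0$ sufficiently large. Then, for every $\mu>0$,*

$$\left|\{K\in J:\ \mathcal A(K)>\mu\varepsilon^2\}\right|\le\frac{C_\delta}{\mu K_0}.$$

*Proof.* (i) By Theorem 1, a large $C$ forces $T$ to be large. By (5), it also forces $L\ge B/T$. Case (b) would give $\mu\lesssim T^{-1/2}$, so case (a) holds and Lemma 4 applies. By (10), $|\Phi_s'|\asymp T$ within distance $1/K$ of $K$. Hence there is a root at distance $\lesssim1/(\mu KT)=\varepsilon/\mu$.

(ii) Constants may now depend on $\delta$, and $T\asymp K\asymp K_0$. By Theorem 1 we may assume $\mu\lesssim1$. We may also assume that $\mu K_0$ is large, since otherwise the claim is trivial. Then (5) gives $L\ge B/T$, so case (a) or case (b) holds.

On $J$, each $\Phi_s$ is monotone with $|\Phi_s'|\asymp K$. By Lemma 4, the parameters in case (a) lie in $O(K)$ intervals of length $O(1/(\mu K^2))$. This is the required bound.

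For case (b), fix the size of $\tau$ up to a factor $2$. We have $\sqrt K\lesssim\tau\lesssim\min(K,1/\mu)$. Let $z=\arccos(-2/K)$, so that the critical points of $g$ are $\pm z$ modulo $2\pi$. The distance from $x$ to these points is $\lesssim|g'(x)|/K$. By Proposition 3, $x_0$ and $x_2$ are within $O(1/(\tau K))$ of a critical point, and $x_{-2}$ is within $O(1/(\tau\mu K))$ of one.

Put $\Lambda=\{0,\pm2z\}+2\pi\mathbb Z$. Equation (2) gives

$$g(x_1)\in\Lambda+O\Big(\frac1{\tau K}\Big),\qquad g(x_{-1})\in\Lambda+O\Big(\frac1{\tau\mu K}\Big),\qquad x_1+x_{-1}\equiv\pm g(z)+O\Big(\frac1{\tau^2K}\Big).$$

Recall that $|g'(x_1)|\asymp\tau$, $|g'(x_{-1})|\asymp K$ and $|g''|\le K$. So there are points $y$ and $\tilde y$ with $g(y),g(\tilde y)\in\Lambda$ and

$$|y-x_1|\lesssim\frac1{\tau^2K},\qquad |\tilde y-x_{-1}|\lesssim\frac1{\tau\mu K^2}.$$

They satisfy $|g'(y)|\asymp\tau$, $|g'(\tilde y)|\asymp K$ and

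$$y+\tilde y\mp g(z)\equiv O\Big(\frac1{\tau^2K}+\frac1{\tau\mu K^2}\Big). \tag{15}$$

We now count such pairs. As $K$ varies, a solution of $g(y)\in\Lambda$ with $|g'(y)|\asymp\tau$ moves at speed $O(1/\tau)$. The slope $g'(y)$ changes at rate $O(1+K/\tau)=O(\tau)$. Divide $J$ into $O(1)$ intervals of small fixed length. Each such solution then continues over a whole interval, with $|g'(y)|\asymp\tau$ throughout. The same holds for $\tilde y$, with $K$ in place of $\tau$.

Modulo $2\pi$, the set where $|g'|\lesssim\tau$ consists of at most four arcs of monotonicity, and $g$ varies by $O(\tau^2/K)$ on each. So on each interval there are $O(\tau^2/K)$ branches $y(K)$ and $O(K)$ branches $\tilde y(K)$, which makes $O(\tau^2)$ pairs.

For each pair, the left side of (15) has $K$-derivative $\mp1+o(1)$. Thus the parameters in case (b) with this size of $\tau$ have measure

$$\lesssim\frac1K+\frac{\tau}{\mu K^2}.$$

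Summing over the dyadic sizes $\tau\lesssim\min(K,1/\mu)$ gives $O(1/(\mu K))$. ∎

These theorems give the decay laws for the largest islet, both with and without the multiples of $\pi$.

**Corollary 4.** *Let $K_0\to\infty$, and let $c>0$ be a sufficiently small constant.*

*(i) On $I=[K_0,K_0+2\pi]$,*

$$\left|\{K\in I:\mathcal A>cK^{-2}\}\right|\asymp K_0^{-1},\qquad \sup_I\mathcal A\asymp K_0^{-2},\qquad \int_I\mathcal A\,dK\asymp K_0^{-3}.$$

*(ii) Let $K_0\in2\pi\mathbb N$ and $J=K_0+J_0$, where $J_0$ is a fixed compact interval of positive length containing no multiple of $\pi$. With constants depending on $J_0$,*

$$\left|\{K\in J:\mathcal A>cK^{-4}\}\right|\asymp K_0^{-1},\qquad \sup_J\mathcal A\asymp K_0^{-4},\qquad K_0^{-5}\lesssim\int_J\mathcal A\,dK\lesssim K_0^{-5}\log K_0 .$$

*The windows of type III cover a subset of $J$ of measure*

$$\Big(\frac4\pi+o(1)\Big)\frac{|J|}{K_0}. \tag{16}$$

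*(iii) If $\omega(K)\to\infty$, the parameters with $\mathcal A(K)>\omega(K)K^{-5}$ have density zero.*

*Proof.* In (i), the upper bounds follow from Theorem 1, since $\{K\in I:T\lesssim1\}$ has measure $O(1/K_0)$ and $\int_IT^{-2}\,dK\lesssim1/K_0$. The lower bounds follow from Theorem 2 for types I and II.

In (ii), Eq. (10) shows that consecutive roots of $\Phi_s\in2\pi\mathbb Z$ are at distance $(2\pi+o(1))/(K|\sin K|)$. Each root gives a window of length $(4+o(1))/(K^2|\sin K|)$. Thus each sign $s$ covers a fraction $(2/\pi+o(1))/K_0$ of $J$.

At a point common to windows of opposite signs, both $\Phi_+$ and $\Phi_-$ are within $O(1/K)$ of $2\pi\mathbb Z$. By (9), so is $4(K+\sin K)$, whose derivative is bounded away from zero on $J$. Hence only $O(1)$ windows overlap, and (16) follows.

Theorem 2 now gives the lower bounds in (ii). The upper bounds follow from Theorems 1 and 3(ii). In particular,

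$$\int_J\mathcal A\,dK\lesssim K_0^{-4}\int_0^{C}\min\Big(1,\frac1{\mu K_0}\Big)\,d\mu\lesssim K_0^{-5}\log K_0 .$$

For (iii), apply Theorem 3(ii) with $\mu$ of order $K_0^{-1}\inf_J\omega$, and then let $\delta\to0$. ∎

Table 1 collects the laws for the individual families.

| Type | Period | Location | $\Delta K$ | $\sup A$ | $V$ |
|---|---|---|---|---|---|
| I | 4 | odd multiples of $\pi$ | $2/K$ | $K^{-2}$ | $K^{-3}$ |
| II | 2 | even multiples of $\pi$ | $8/K$ | $K^{-2}$ | $K^{-3}$ |
| III | 3 or 6 | $\Phi_-\equiv0$ or $\Phi_+\equiv0$ | $4/(K^2\lvert\sin K\rvert)$ | $K^{-4}\lvert\sin K\rvert^{-2}$ | $K^{-6}\lvert\sin K\rvert^{-3}$ |

**Table 1.** The lengths are asymptotic equalities. The areas and volumes hold up to absolute constant factors. For type III the limit is $K|\sin K|\to\infty$.

## 4 Conclusions and discussion

We have shown that a single scale, $\varepsilon=1/(K+K^2|\sin K|)$, controls the largest islets of the standard map. No islet of any period has area larger than $C\varepsilon^2$, and the extremal families have length, area and volume of order $\varepsilon$, $\varepsilon^2$ and $\varepsilon^3$. The exponents $-1$, $-2$ and $-3$ of [1, 3] describe parameters within $O(1/K)$ of a multiple of $\pi$. By Corollary 4(i), they remain correct when the largest islet is chosen among all periods.

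The classical windows do not, however, contain almost all stable parameters. In an interval of length $2\pi$, the windows of types I and II have total length asymptotic to $10/K$. By (16), those of type III cover at least $(8-o(1))/K$, and this length is spread evenly over the interval. Each of them is very short, so a scan on a grid can easily miss it. The equations $\Phi_\pm(K)\in2\pi\mathbb Z$ give their positions directly.

Some limitations remain. Our $\Delta K$ refers to the central orbit and is smaller than the range measured in [3], which includes later bifurcations. Theorems 1 and 3(i) show that this does not change the order of the range on which the area is comparable with its maximum. The constants in the area and volume laws are not explicit, and we have not removed the logarithm in Corollary 4(ii). Our bounds concern one islet at a time, not the union of all islets. Finally, Corollary 4(iii) establishes Carleson's conjecture only for islets of area above $\omega(K)K^{-5}$, and leaves smaller islets untreated.
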